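\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ralg}{\R\cap\overline{\Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\near}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Robust Safety of Linear Dynamical Systems\\ with Unbounded Initial Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

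\begin{document}
\maketitle

\begin{abstract}
A linear dynamical system with update matrix $M$ is robustly safe for an initial set $S$ and an unsafe set $T$ if, for some $\eps>0$, no orbit starting within distance $\eps$ of $S$ enters $T$. Karimov proved that this is decidable for semialgebraic $S$ and $T$ when $S$ is bounded, and that the largest such $\eps$ can then be approximated. We classify the matrices for which one can drop boundedness and compute this margin exactly. Call $M$ mixed if it has both a non-trivial Jordan block with non-zero eigenvalue and an eigenvalue whose argument is an irrational multiple of $\pi$. If $M$ is not mixed, we compute the exact margin for all semialgebraic $S$ and $T$. This covers dimension at most three and all diagonalisable matrices. The latter case uses the recently announced decidability of Positivity for simple linear recurrences, to which it is equivalent. For every mixed $M$, each of the two extensions would solve an open problem in Diophantine approximation. Nevertheless, for every $M$, both extensions hold for almost all values of the arguments of the eigenvalues.
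\end{abstract}

\section{Introduction}

A discrete-time linear dynamical system (LDS) moves a point $s\in\R^d$ along the orbit $(M^ns)_{n\in\N}$, where $M$ is a fixed matrix. Deciding whether an orbit enters a semialgebraic set $T$ is a long-standing open problem. Already for halfspaces it amounts to the Positivity Problem for linear recurrence sequences (LRS), and Ouaknine and Worrell \cite{OW-low} showed that an algorithm for Positivity would compute Diophantine constants that number theory cannot yet determine.

The picture changes if the initial point is only known approximately. Let $M\in(\ralg)^{d\times d}$, let $S,T\subseteq\R^d$ be non-empty and semialgebraic, and write $B(S,\eps)$ for the set of points at distance less than $\eps$ from $S$. The \emph{safety margin} and the \emph{asymptotic safety margin} are
\begin{align*}
\mu_1&=\sup\{\eps\ge0: M^n\cdot B(S,\eps)\cap T=\varnothing\text{ for all }n\},\\
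\mu_2&=\sup\{\eps\ge0: M^n\cdot B(S,\eps)\cap T=\varnothing\text{ for all large }n\}.
\end{align*}
The \emph{Robust Safety Problem} asks whether $\mu_1>0$. Karimov \cite[Theorem~1]{Karimov} solved it in every dimension for \emph{bounded} $S$. He showed that the margins are then algebraic (or infinite), that $\mu_2$ is computable, and that $\mu_1$ can be approximated and compared with zero. Two limitations remain. Boundedness excludes initial conditions as simple as $x_1\ge0$. Moreover $\mu_1$ is not determined exactly, so that safety stays undecided at the critical radius $\eps=\mu_2$.

We show that a single spectral condition governs both limitations. Call $M$ \emph{mixed} if it has
\begin{itemize}
\item a Jordan block of size at least two with non-zero eigenvalue, and
\item a non-zero eigenvalue whose argument is not in $\pi\Q$.
\end{itemize}
Otherwise call $M$ \emph{pure}. Diagonalisable matrices and matrices with real spectrum are pure, and hence so are all matrices of dimension at most three. Let $V_M\subseteq\R^d$ consist of the real vectors in the sum of the generalised eigenspaces of $M$ whose eigenvalue is zero or has argument in $\pi\Q$. Our main result is as follows.

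\begin{theorem}\label{thm:main}
Let $M\in(\ralg)^{d\times d}$ and let $S,T\subseteq\R^d$ be non-empty and semialgebraic. Suppose that
\begin{itemize}
\item[(a)] $M$ is pure, or
\item[(b)] $\sup_{s\in S}\dist(s,V_M)<\infty$.
\end{itemize}
Then $\mu_1$ is algebraic, and $\mu_2$ is algebraic or infinite. We can compute $\mu_2$, decide whether $\mu_1=0$, and approximate $\mu_1$ to any precision. For every algebraic $\eps\in(0,\mu_2)$ we can compute $N$ such that $M^n\cdot B(S,\eps)$ is disjoint from $T$ for all $n\ge N$. In case (a) we can compute $\mu_1$ exactly.
\end{theorem}

Case (a) puts no restriction on $S$ and decides safety at every algebraic radius, including the critical one. Case (b) applies to every matrix and contains Karimov's theorem.

For diagonalisable $M$, case (a) uses an effective growth estimate for simple LRS from the recent preprints \cite{Baccetti,HeJian}, stated below as Theorem~\ref{thm:growth}. Such an input is unavoidable, since we show that Robust Safety for diagonalisable matrices is Turing-equivalent to Positivity for simple LRS (Proposition~\ref{prop:equiv}). The algebraicity of both margins, the computation of $\mu_2$, the case $d\le3$, case (b), and Theorems~\ref{thm:hard} and~\ref{thm:generic} below do not depend on these preprints.

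Our second result shows that case (a) cannot be extended to a single further matrix without progress in number theory. Write $\near{x}$ for the distance from $x$ to the nearest integer. The \emph{approximation type} of a real number $\alpha$ is $L(\alpha)=\inf_{n\ge1}n\near{n\alpha}$, and $\alpha$ is \emph{badly approximable} if $L(\alpha)>0$.

\begin{theorem}\label{thm:hard}
Let $M\in(\ralg)^{d\times d}$ be mixed, and let $\lambda=|\lambda|e^{\im\pi\alpha}$ be any non-zero eigenvalue of $M$ with $\alpha$ irrational.
\begin{itemize}
\item[(a)] We can construct a line $S$ and a linear subspace $T$ such that $\mu_1>0$ if and only if $\alpha$ is badly approximable.
\item[(b)] We can approximate $L(\alpha)$ to any precision using an oracle that decides whether $\mu_1>0$ for the matrix $M$, semialgebraic $S$, and linear subspaces $T$.
\item[(c)] We can do the same using an oracle that computes $\mu_1$ exactly for the matrix $M$, bounded semialgebraic $S$, and linear subspaces $T$.
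\end{itemize}
The reductions are uniform in $M$ and $\lambda$.
\end{theorem}

To our knowledge, there is no algebraic $\lambda$ as above for which it is known whether $\alpha$ is badly approximable. Approximating such types is the benchmark of hardness introduced in \cite{OW-low}. Mixed matrices exist in dimension four, for instance the direct sum of $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\frac15\left[\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right]$. So the general Robust Safety Problem is decidable for $d\le3$ and Diophantine-hard for $d\ge4$.

We do not settle decidability for mixed $M$ and arbitrary $S$. We do, however, solve the problem for almost all values of the arguments of the eigenvalues. In Section~\ref{sec:split} we place $M$ in a family of real matrices $M(z)$, indexed by the points $z$ of a torus $\TT^k$. The family is obtained by varying the numbers $\lambda/|\lambda|$, subject to the multiplicative relations that they satisfy, while keeping the moduli and the Jordan blocks.

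\begin{theorem}\label{thm:generic}
Let $M\in(\ralg)^{d\times d}$ be arbitrary.
\begin{itemize}
\item[(a)] Given non-empty semialgebraic $S$ and $T$, we can compute $\mu_*\in(\ralg)\cup\{\infty\}$ such that the instance $(M(z),S,T)$ has $\mu_2=\mu_*$ for almost every $z\in\TT^k$.
\item[(b)] For almost every $z\in\TT^k$ there is an algorithm that, with access to arbitrarily good approximations of $z$, takes any such $S,T$ and decides robust safety of $(M(z),S,T)$. It also determines $\mu_1$ exactly, by a first-order formula with parameter $z$.
\end{itemize}
\end{theorem}

\paragraph*{Related work}
Akshay et al.\ \cite{Akshay} decide robust safety for a single initial point and a hyperplane or halfspace, and D'Costa et al.\ \cite{DCosta} for a single initial point and a semialgebraic target. Karimov's theorem extends both, and we know of no earlier decision procedure for robust safety with unbounded $S$. We follow his Decomposition Method in separating rotation from scaling. His next step replaces the rescaled targets by a limit shape, which controls them only on compact sets. We work instead with the set of rotations that are unsafe at time $n$.

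Replacing a simple LRS by its dominant part and then applying Kronecker's theorem is due to Ouaknine and Worrell \cite{OW-ult}; see also \cite{Omega}. Karimov et al.\ \cite{Power} reduced model checking of a single orbit of a diagonalisable matrix to simple Positivity. Almagor et al.\ \cite{Orbit} decided set-to-set reachability in dimension three by quantifier elimination. These methods can handle one radius $\eps$ at a time. Robust safety and the exact margins depend on all radii, so we carry $\eps$ through the argument as a parameter.

Diophantine hardness of safety for a prescribed neighbourhood was shown for particular recurrences in \cite{Akshay,Vahanwala}. Theorem~\ref{thm:hard}(c) borrows their idea of a neighbourhood tangent to the limiting target, and carries it out for every mixed matrix. The second-moment argument behind Theorem~\ref{thm:generic} is a standard device of metric number theory \cite{Harman}.

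\section{Preliminaries}

\subsection{Notation and conventions}

Distances are Euclidean and balls are open. We let $\dist(X,Y)=\inf\{\|x-y\|:x\in X,\,y\in Y\}$, which is $\infty$ if one of the sets is empty. For any matrix $A$, the set $A^{-1}\cdot T$ is the preimage of $T$, and $A^{-n}\cdot T$ is the preimage under $A^n$. We write $\TT$ for the unit circle in $\C$ and $\vol$ for the Haar probability measure on $\TT^k$. Products and powers of tuples are taken coordinatewise.

Given an instance $(M,S,T)$, put
\[
\eps_n=\dist(S,M^{-n}\cdot T).
\]
Then $M^n\cdot B(S,\eps)$ meets $T$ if and only if $\eps_n<\eps$. Hence
\[
\mu_1=\inf_n\eps_n,\qquad \mu_2=\liminf_{n\to\infty}\eps_n .
\]
Note that $\mu_1\le\mu_2$ and $\mu_1\le\eps_0<\infty$.

\subsection{Semialgebraic sets}

A \emph{formula} is a first-order formula of the ordered field $\R$. Real algebraic constants are definable, so we allow them. A set or function is \emph{semialgebraic} if a formula defines it, and we identify $\C$ with $\R^2$. We freely use effective quantifier elimination and cylindrical decomposition \cite{BPR}. In particular, each $\eps_n$ is algebraic or infinite and can be computed. The following lemma is a version of one in \cite[Sec.~3.3]{Karimov}.

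\begin{lemma}\label{lem:eventual}
Let $\varphi(x,t,y)$ be a formula, where $x,y$ are tuples, and let $\rho$ be a tuple of positive algebraic numbers. For every real $x$, the truth value of $\varphi(x,n,\rho^n)$ is constant for large $n\in\N$. The set of $x$ for which it is eventually true is semialgebraic and computable. For algebraic $x$ we can compute an index from which the truth value is constant.
\end{lemma}
\begin{proof}
By quantifier elimination it suffices to follow the sign of one polynomial. After substitution it becomes a finite sum $\sum h_{R,e}(x)R^nn^e$ over distinct pairs $(R,e)$, with $R>0$ algebraic and $h_{R,e}$ a polynomial. For large $n$ its sign is that of the non-zero value $h_{R,e}(x)$ with lexicographically largest $(R,e)$, or zero if there is no such value. This is a semialgebraic condition on $x$. For algebraic $x$, comparing the leading term with the others gives the index.
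\end{proof}

\subsection{Rotations and linear recurrence sequences}\label{sec:lrs}

Suppose that the coordinates of $\gamma\in\TT^k$ are multiplicatively independent. By Kronecker's theorem \cite[Chap.~III]{Cassels}, every non-empty open subset of $\TT^k$ contains $\gamma^n$ for infinitely many $n$ in any given arithmetic progression.

An LRS is \emph{simple} if it has the form $u_n=\sum_ic_i\beta_i^n$ with constant coefficients $c_i$. \emph{Simple Positivity} is the problem of deciding whether a simple integer LRS has only non-negative terms.

\begin{theorem}[{\cite[Theorem~1.2]{HeJian}; see also \cite[Corollary~3.3]{Baccetti}}]\label{thm:growth}
Let $u_n=\sum_{i=1}^sc_i\beta_i^n$, where $s\ge1$, the $c_i$ are non-zero algebraic numbers, the $\beta_i\in\TT$ are algebraic, and no quotient $\beta_i/\beta_j$ with $i\ne j$ is a root of unity. Given a rational $b\in(0,1)$, one can compute $N$ such that $|u_n|\ge b^n$ for all $n\ge N$.
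\end{theorem}

The \emph{existence} of $N$ is a classical consequence of lower bounds for sums of $S$-units \cite{Evertse,vdPS}. Only its computability is recent; both proofs rest on a preprint of OpenAI on Vojta's conjecture. We record two other ways to compute $N$.

First, an oracle for Simple Positivity suffices. The sequence $|u_n|^2-b^{2n}$ is a simple real algebraic LRS. By \cite{Power} the oracle lets us decide whether it is non-negative from a given index on, so we can try $N=0,1,2,\dots$ in turn.

Second, suppose that $u_n=Q(\gamma^n)$ for a non-zero Laurent polynomial $Q$ in \emph{one} variable. Factor $Q$ and apply Baker's theorem \cite{BW} to each linear factor. This gives computable $c$ and $N'$ with $|u_n|\ge n^{-c}$ for $n\ge N'$, and hence $N$.

\section{The Decomposition Method for unbounded sets}

\subsection{Separating the rotation}\label{sec:split}

Let $\lambda_1,\dots,\lambda_l$ be the distinct non-zero eigenvalues of $M$. Put $\rho_j=|\lambda_j|$ and $\rho=(\rho_1,\dots,\rho_l)$. The group generated by the numbers $\lambda_j/\rho_j$ is the product of a finite cyclic group, of order $p$ say, and a free abelian group with a basis $\gamma=(\gamma_1,\dots,\gamma_k)$. So there are unique representations
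\[
\lambda_j=\rho_j\,\zeta_j\,\chi_j(\gamma),\qquad \zeta_j^p=1,\qquad \chi_j(z)=z_1^{a_{j,1}}\cdots z_k^{a_{j,k}},
\]
with integer exponents. All these data are computable from a basis of the multiplicative relations among the $\lambda_j/\rho_j$, which Masser's bound \cite{Masser} provides. The argument of $\lambda_j$ lies in $\pi\Q$ exactly when $\chi_j$ is trivial.

Let $\Pi_j$ be the spectral projection of $M$ onto the generalised eigenspace of $\lambda_j$, and let $\Pi_0=I-\sum_{j\ge1}\Pi_j$. For $z\in\TT^k$ define
\[
D(z)=\Pi_0+\sum_{j=1}^l\chi_j(z)\Pi_j,\qquad C=M\,D(\gamma)^{-1},\qquad M(z)=C\,D(z).
\]
By uniqueness, conjugate eigenvalues have conjugate characters $\chi_j$, so these matrices are real. The map $D$ is a continuous homomorphism. Each $D(z)$ commutes with $C$ and fixes $V_M$ pointwise, and $M=M(\gamma)$.

The central object of our proofs is the function
\[
f_n(z)=\dist\bigl(S,(C^nD(z))^{-1}\cdot T\bigr),\qquad z\in\TT^k .
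\]
We have $\eps_n=f_n(\gamma^n)$. For the matrix $M(z)$, the corresponding distance is $f_n(z^n)$.

\begin{lemma}\label{lem:formula}
For each $r\in\{1,\dots,p\}$ we can compute a formula $\varphi_r(\eps,z,t,y)$ such that
\[
f_n(z)<\eps\iff\varphi_r(\eps,z,n,\rho^n)
\]
for all $\eps>0$, all $z\in\TT^k$, and all $n\ge d$ with $n\equiv r\pmod p$. If all Jordan blocks of $M$ with non-zero eigenvalue have size one, then $t$ does not occur in $\varphi_r$.
\end{lemma}
\begin{proof}
Let $N_j=(\lambda_j^{-1}M-I)\Pi_j$, a nilpotent matrix. For such $n$,
\[
C^n=\sum_{j=1}^l\rho_j^n\zeta_j^r\sum_{i<d}\binom ni N_j^i\,\Pi_j .
\]
So the entries of $C^n$ are polynomials in $n$ and $\rho^n$, and in $\rho^n$ alone if every $N_j$ vanishes. Substitute them into the statement that $C^nD(z)x\in T$ for some $x\in B(S,\eps)$.
\end{proof}

\subsection{Test sets}

All our algorithms first describe the radii that are unsafe in the long run, and then read off the margins.

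\begin{definition}
A semialgebraic set $\E\subseteq(0,\infty)$ is a \emph{test set} for an instance if the following hold for every algebraic $\eps>0$.
\begin{itemize}
\item[(i)] If $\eps\in\E$, then $\mu_2\le\eps$.
\item[(ii)] If $\eps\notin\E$, then we can compute $N$ such that $\eps_n\ge\eps$ for all $n\ge N$.
\end{itemize}
It is \emph{sharp} if, for every algebraic $\eps\in\E$, there are infinitely many $n$ with $\eps_n<\eps$.
\end{definition}

Sharpness implies (i).

\begin{lemma}\label{lem:test}
Suppose that we are given a test set $\E$. Then $\mu_2=\inf\E$, and $\mu_1$ equals $\mu_2$ or one of the $\eps_n$. We can decide whether $\mu_1=0$ and approximate $\mu_1$ to any precision. If $\E$ is sharp, we can compute $\mu_1$ exactly.
\end{lemma}
\begin{proof}
Algebraic numbers are dense in $\E$, so (i) gives $\mu_2\le\inf\E$. Applying (ii) to the radii below $\inf\E$ gives the reverse inequality. If $\mu_2=0$ then $\mu_1=0$, so assume $\mu_2>0$.

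For rational $\eps\in(0,\mu_2)$, take $N\ge1$ from (ii) and compute $m=\min_{n<N}\eps_n$. If $m\le\eps$, then $\mu_1=m$. Otherwise $\eps\le\mu_1\le\mu_2$. Either way we learn whether $\mu_1=0$. Now let $\eps$ increase to $\mu_2$. If $\mu_1<\mu_2$, which is always so when $\mu_2=\infty$, then the first alternative occurs as soon as $\eps>\mu_1$. If it never occurs, the intervals $[\eps,\mu_2]$ shrink to $\mu_1=\mu_2$.

Finally, let $\E$ be sharp and $\mu_2$ finite. If $\mu_2\in\E$, then some $\eps_n$ is less than $\mu_2$, so the search above terminates. If $\mu_2\notin\E$, we apply (ii) to the algebraic number $\mu_2$ itself and obtain $\mu_1=\min\{\mu_2,\eps_0,\dots,\eps_{N-1}\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:test}, it suffices to compute a sharp test set in case (a) and a test set in case (b). The claim about $N$ in the theorem is then property (ii). A pure matrix falls under Case~I or Case~II below.

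\paragraph*{Case I.}
Suppose that all non-zero eigenvalues have argument in $\pi\Q$. Then $k=0$, so the variable $z$ is absent. Let $\E$ consist of those $\eps>0$ for which, for some $r$, the formula $\varphi_r(\eps,n,\rho^n)$ holds for all large $n$. By Lemmas~\ref{lem:eventual} and~\ref{lem:formula}, $\E$ is computable and is a sharp test set.

\paragraph*{Case II.}
Suppose that all Jordan blocks with non-zero eigenvalue have size one. Eliminating quantifiers, write each $\varphi_r$ as a Boolean combination of sign conditions on polynomials $P(\eps,\Real z,\Imag z,y)$. On $\TT^k$ we have $\bar z_i=z_i^{-1}$. Therefore, for each such $P$,
\begin{equation}\label{eq:expand}
P(\eps,\Real z,\Imag z,\rho^n)=\sum_{i=1}^mR_i^n\,Q_i(\eps,z),\qquad R_1>\dots>R_m>0 .
\end{equation}
Here the $R_i$ are algebraic, and each $Q_i$ is a polynomial in $\eps$ and a Laurent polynomial in $z$, with algebraic coefficients and real values on $\R\times\TT^k$.

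For a given $\eps$, let $P^\eps$ be the first of the Laurent polynomials $Q_1(\eps,\cdot),\dots,Q_m(\eps,\cdot)$ that is not zero, and let $P^\eps=0$ if all are zero. Let $W_r(\eps)$ be the set of $z\in\TT^k$ such that
\begin{itemize}
\item $P^\eps(z)\ne0$ for every $P$ in $\varphi_r$ with $P^\eps\ne0$, and
\item $\varphi_r$ becomes true when each $P$ is replaced by the number $P^\eps(z)$.
\end{itemize}
The first condition makes all the signs locally constant, so $W_r(\eps)$ is open in $\TT^k$. Which $Q_i$ is selected is a first-order property of $\eps$. So the relation $z\in W_r(\eps)$ is semialgebraic in $(\eps,z)$, and we can compute the semialgebraic set
\[
\E=\{\eps>0: W_r(\eps)\ne\varnothing\text{ for some }r\}.
\]

\medskip\noindent\textbf{Claim.}
\emph{For every algebraic $\eps>0$ we can compute $N$ such that, for all $r$ and all $n\ge N$ with $n\equiv r\pmod p$,}
\[
\eps_n<\eps\iff\gamma^n\in W_r(\eps).
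\]
\begin{proof}
Consider one polynomial $P$. If $P^\eps=0$, then \eqref{eq:expand} vanishes for all $z$ and $n$. Otherwise let $P^\eps=Q_i(\eps,\cdot)$ and $u_n=P^\eps(\gamma^n)$. The bases of this power sum are distinct monomials in $\gamma$. By multiplicative independence, no quotient of two of them is a root of unity. The coefficients are algebraic because $\eps$ is.

Choose a rational $b\in(0,1)$, with $b>R_{i+1}/R_i$ if $i<m$. Theorem~\ref{thm:growth} gives $|u_n|\ge b^n$ from a computable index on. At $z=\gamma^n$, the right side of \eqref{eq:expand} equals $R_i^nu_n$ if $i=m$. Otherwise it equals
\[
R_i^n\bigl(u_n+O((R_{i+1}/R_i)^n)\bigr)
\]
with a computable implied constant. So from a computable index on, $u_n$ is non-zero and has the same sign as \eqref{eq:expand}. Take $N\ge d$ beyond these indices for all $P$, and apply Lemma~\ref{lem:formula}.
\end{proof}

If $\eps\notin\E$, then every $W_r(\eps)$ is empty, and the claim gives (ii). If $\eps\in\E$, then some $W_r(\eps)$ is open and non-empty. By Kronecker's theorem it contains $\gamma^n$ for infinitely many $n\equiv r\pmod p$. So $\E$ is a sharp test set, which completes case (a).

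The construction of $\E$ did not use Theorem~\ref{thm:growth}. The mere existence of $N$ therefore shows that $\mu_2=\inf\E$ is computable and that $\mu_1$ is algebraic. If $d\le3$, then $k\le1$, and Baker's theorem supplies $N$ as in Section~\ref{sec:lrs}.

\paragraph*{Case III.}
Suppose that $\dist(s,V_M)\le b$ for all $s\in S$. We first show that the functions $f_n$ are equicontinuous in the following sense. For all $\eps,\eta>0$ there is a neighbourhood $U$ of the identity in $\TT^k$ such that
\begin{equation}\label{eq:equi}
f_n(z)<\eps\implies f_n(zu)<\eps+\eta\qquad\text{for all }n\in\N,\ z\in\TT^k,\ u\in U .
\end{equation}
Indeed, let $x\in B(S,\eps)$ satisfy $C^nD(z)x\in T$, and put $x'=D(u)^{-1}x$. Then $C^nD(zu)x'\in T$. Since $D(u)$ fixes $V_M$ pointwise, $\|x'-x\|\le\|D(u)^{-1}-I\|\,(b+\eps)$. This is less than $\eta$ when $u$ is close to the identity.

Let $\E$ consist of those $\eps>0$ for which, for some $r$, the formula $\exists z\in\TT^k\colon\varphi_r(\eps,z,n,\rho^n)$ holds for all large $n$. By Lemma~\ref{lem:eventual}, $\E$ is semialgebraic and computable, and it satisfies (ii).

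To prove (i), let $\eps\in\E$ with witness $r$, and let $\eta>0$. For all large $n\equiv r\pmod p$ choose $z_n$ with $f_n(z_n)<\eps$, and let $z_*$ be an accumulation point of this sequence. By \eqref{eq:equi}, $f_n(z_*)<\eps+\eta$ for infinitely many $n\equiv r\pmod p$. By Lemma~\ref{lem:eventual}, applied with the real parameters $(\eps+\eta,z_*)$, this holds for all large such $n$. Kronecker's theorem and a second application of \eqref{eq:equi} now give $f_n(\gamma^n)<\eps+2\eta$ for infinitely many $n$. As $\eta$ was arbitrary, $\mu_2\le\eps$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proposition}\label{prop:equiv}
For diagonalisable matrices and arbitrary semialgebraic sets, both the Robust Safety Problem and the exact computation of $\mu_1$ are Turing-equivalent to Simple Positivity.
\end{proposition}
\begin{proof}
By Section~\ref{sec:lrs}, an oracle for Simple Positivity can replace Theorem~\ref{thm:growth} in Case~II. It therefore computes $\mu_1$, and so decides robust safety.

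Conversely, write a simple integer LRS as the first coordinate $u_n$ of $A^ns$, where $A$ is a diagonalisable companion matrix. Choose an integer $q>\|A\|$ and put $M=A/q$, $S=\{ts:t\ge0\}$ and $T=\{x:x_1\le-1\}$. If some $u_n$ is negative, then $M^n\cdot S$ meets $T$ and $\mu_1=0$. Otherwise every point of $M^n\cdot B(S,1)$ has first coordinate greater than $-1$, so $\mu_1\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}

Put $\theta=\pi\alpha$. The idea is that a Jordan block records the time $n$, while $\lambda$ records the angle $n\theta$. We first pass to a small quotient of $\R^d$ that carries both. All linear forms below come from Jordan chains of the transpose of $M$ and have algebraic coefficients.

\paragraph*{Case I.}
Suppose that $\lambda$ has a Jordan block of size at least two. Choose independent linear forms $x,y\colon\R^d\to\C$ with $x\circ M=\lambda(x+y)$ and $y\circ M=\lambda y$. Let $\Phi=(x,y)$ and $Z=\C^2$, and define
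\[
T_n=\{(x,y)\in Z: x=-ny,\ \Imag(e^{\im n\theta}y)=0\}.
\]

\paragraph*{Case II.}
Otherwise some eigenvalue $\nu\notin\{0,\lambda,\bar\lambda\}$ has such a block. Let $F=\R$ if $\nu$ is real, and $F=\C$ if not. Choose independent forms $x,y\colon\R^d\to F$ with $x\circ M=\nu(x+y)$ and $y\circ M=\nu y$, and a non-zero form $w\colon\R^d\to\C$ with $w\circ M=\lambda w$. Let $\Phi=(x,y,w)$ and $Z=F^2\times\C$, and define
\[
T_n=\{(x,y,w)\in Z: x=-ny,\ \Imag(e^{\im n\theta}w)=0\}.
\]

In both cases the forms, together with the conjugates of the non-real ones, are linearly independent over $\C$. So $\Phi\colon\R^d\to Z$ is onto. Let $T^*=\Phi^{-1}(T_0)$, a linear subspace. Since $x\circ M^n$ is a non-zero multiple of $x+ny$, we have
\[
M^{-n}\cdot T^*=\Phi^{-1}(T_n)\qquad(n\in\N).
\]
We give $Z$ its standard norm, and abbreviate $s_n=\sin n\theta$ and $c_n=\cos n\theta$. As $\alpha$ is irrational, $s_n\ne0$ for $n\ge1$.

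\subsection{A line and a subspace}

In Case~I put $w=-x$. Then in both cases $T_n$ is defined, for $n\ge1$, by $x=-ny$ and $\Imag(e^{\im n\theta}w)=0$. Let $\ell\subseteq Z$ be the line $\{x=-t,\ y=1,\ w=t:t\in\R\}$. We claim that for $n\ge2$,
\begin{equation}\label{eq:line}
\min\{\tfrac12,\tfrac14n|s_n|\}\le\dist(\ell,T_n)\le2n|s_n| .
\end{equation}
For the upper bound take $t=n$. In Case~I the point $c_ne^{-\im n\theta}(-n,1)\in T_n$ is at distance $\sqrt{1+n^2}\,|s_n|$ from $(-n,1)$. In Case~II the point $(-n,1,nc_ne^{-\im n\theta})\in T_n$ is at distance $n|s_n|$ from $(-n,1,n)$.

For the lower bound, suppose that a point of $T_n$ is at distance $\delta\le\frac12$ from the point of $\ell$ with parameter $t$. Then $|y|\ge\frac12$, so $|x|\ge n/2$ and $|t|\ge(n-1)/2\ge n/4$. Moreover $|ts_n|=|\Imag(e^{\im n\theta}(t-w))|\le\delta$. This proves \eqref{eq:line}.

Let $S$ be a line, defined over the algebraic numbers, with $\Phi(S)=\ell$, and let $T=M^{-2}\cdot T^*$. The map $\Phi$ is linear and has a linear right inverse. Hence $\eps_n$ and $\dist(\ell,T_{n+2})$ agree up to a factor bounded independently of $n$. By \eqref{eq:line}, $\mu_1>0$ if and only if $\inf_{n\ge2}n|s_n|>0$. Since $2\near{n\alpha}\le|s_n|\le\pi\near{n\alpha}$, this proves (a).

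\subsection{Approximating the type}

Fix a rational $c>0$. We construct a bounded set $Y\subseteq Z$ such that $\dist(Y,T_n)<1$ says, approximately, that $\pi n\near{n\alpha}<c$. Let $n\ge1$.

In Case~II let $Y=\{(0,1,1/c)\}$. Then $\dist(Y,T_n)^2=n^2/(1+n^2)+s_n^2/c^2$, so
\begin{equation}\label{eq:condII}
\dist(Y,T_n)<1\iff n|s_n|\sqrt{1+n^{-2}}<c .
\end{equation}

In Case~I let $a=2/c$ and $Y=\{(a,b\pm\im): b\in\R,\ |b|\le a+1\}$. The set $T_n$ is the real line spanned by $e^{-\im n\theta}(-n,1)$. First let $b$ range over all of $\R$, which amounts to forgetting the coordinate $\Real y$. In the coordinates $(\Real x,\Imag x,\Imag y)$, we then need the distance from $(a,0,\pm1)$ to the line spanned by $v=(-nc_n,ns_n,-s_n)$. Its square is
\[
a^2+1-\frac{(anc_n\pm s_n)^2}{n^2+s_n^2}.
\]
The nearest point is $\tau v$ with $|\tau|\le(a+1)/\|v\|\le a+1$. It corresponds to $b=\tau c_n$, so the bound on $b$ in the definition of $Y$ has no effect. The displayed quantity is less than $1$ exactly when $\pm2anc_ns_n>(a^2n^2+a^2-1)s_n^2$. Choosing the better sign,
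\begin{equation}\label{eq:condI}
\dist(Y,T_n)<1\iff n|s_n|\Bigl(1+\frac{1-a^{-2}}{n^2}\Bigr)<c\,|c_n| .
\end{equation}

Put $\xi_n=n\near{n\alpha}$, so that $|s_n|=\sin(\pi\xi_n/n)$ and $|c_n|=\cos(\pi\xi_n/n)$. For large $n$, each of \eqref{eq:condII} and \eqref{eq:condI} forces $\xi_n\le c$. When $\xi_n\le c$, each takes the form $\pi\xi_n<c+O(n^{-2})$, with a constant computable from $c$. So, given a rational $\eta>0$, we can compute $N\ge1$ such that for all $n\ge N$,
\[
\pi\xi_n<c-\eta\implies\dist(Y,T_n)<1\implies\pi\xi_n<c+\eta .
\]
Suppose that we can decide whether
\begin{equation}\label{eq:query}
\dist(Y,T_n)\ge1\quad\text{for all }n\ge N .
\end{equation}
Evaluating $\xi_1,\dots,\xi_{N-1}$ numerically, we can then certify one of the inequalities $\pi L(\alpha)<c+\eta$ and $\pi L(\alpha)\ge c-\eta$. Doing so for $c=\eta,2\eta,\dots$, until the first inequality is certified, locates $\pi L(\alpha)$ in an interval of length $3\eta$. It remains to decide \eqref{eq:query} with each of the two oracles.

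Extend $\Phi$ to a linear isomorphism $\Psi\colon\R^d\to Z\times\R^{d'}$ with algebraic coefficients, and let $K=\Psi^{-1}(B(Y\times\{0\},1))$. This set is open and bounded, and $\Phi(K)=B(Y,1)$. With $T=M^{-N}\cdot T^*$, statement \eqref{eq:query} says that $K$ is disjoint from $M^{-n}\cdot T$ for all $n\in\N$.

For (b), let $K'=\bigcup_{t>0}tK$ and $S=\{s:B(s,1)\subseteq K'\}$. If the linear subspace $M^{-n}\cdot T$ contains a point of $K$, then it contains the large multiples of that point. These lie in $S$, so $\eps_n=0$. If the subspace is disjoint from $K$, then it is disjoint from $K'$, so $\eps_n\ge1$. Thus \eqref{eq:query} holds if and only if $\mu_1>0$.

For (c), note that $K$ is a union of translates of one open ellipsoid. The boundary of an ellipsoid has bounded curvature, so for small $\sigma>0$ the ellipsoid is the union of the balls of radius $\sigma$ that it contains. We find such a rational $\sigma$ by quantifier elimination. Then $S=\{s:B(s,\sigma)\subseteq K\}$ is bounded and $B(S,\sigma)=K$. Thus \eqref{eq:query} holds if and only if $\mu_1\ge\sigma$. \qed

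\section{Generic rotations}

We now prove Theorem~\ref{thm:generic}. For $\eps>0$ let
\[
X_n(\eps)=\{z\in\TT^k:f_n(z)<\eps\}
\]
be the set of rotations that are unsafe at time $n$. The number $\mu_*$ will be the threshold at which $\sum_n\vol X_n(\eps)$ starts to diverge. Volumes are in general not semialgebraic functions of the parameters (see \cite{CLR}), so we first replace them by a semialgebraic substitute.

\begin{lemma}\label{lem:volume}
We can compute a semialgebraic set $\E\subseteq(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] If $\eps\in\E$, then there are $r$ and $c>0$ such that $\vol X_n(\eps)\ge c/n$ for all large $n\equiv r\pmod p$.
\item[(b)] If $\eps>0$ is algebraic and not in $\E$, then for every rational $\delta>0$ we can compute $N\ge1$ with $\sum_{n\ge N}\vol X_n(\eps)<\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Parametrise each circle by $x\mapsto((1+\im x)/(1-\im x))^4$ for $x\in[0,1]$. Haar measure then has density $4/(\pi(1+x^2))\in[\frac12,2]$. So $\vol$ agrees with Lebesgue measure on $[0,1]^k$ up to a factor $2^k$.

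For a set $X\subseteq[0,1]^k$ defined by a formula with real parameters, let $h_k$ be its indicator function. For $i=k,\dots,1$ define $h_{i-1}\colon[0,1]^{i-1}\to[0,1]$ by
\[
h_{i-1}(x)=\sup_{s>0}\ s\cdot\Leb\{y\in[0,1]:h_i(x,y)>s\},
\]
and put $w(X)=h_0$. By cylindrical decomposition, the length of a subset of the line that varies in a semialgebraic family is a computable semialgebraic function of the parameters. Hence so is $w(X)$.

Markov's inequality gives $h_{i-1}(x)\le\int_0^1h_i(x,y)\,dy$. In the other direction, for $0<\kappa<1$,
\[
\int_0^1h_i(x,y)^\kappa\,dy\le\int_0^\infty\kappa s^{\kappa-1}\min\{1,h_{i-1}(x)/s\}\,ds=\frac{h_{i-1}(x)^\kappa}{1-\kappa}.
\]
Iterating both bounds, and using $h_k^\kappa=h_k$, we obtain
\begin{equation}\label{eq:weak}
w(X)\le\Leb X\le(1-\kappa)^{-k}\,w(X)^\kappa .
\end{equation}

Let $w_r(\eps,t,y)$ be the value of $w$ on the set of $z$ satisfying $\varphi_r(\eps,z,t,y)$, in the above parametrisation. Let $\E$ consist of those $\eps>0$ for which there are $r$ and $c>0$ with $n\,w_r(\eps,n,\rho^n)\ge c$ for all large $n$. This set is semialgebraic and computable by Lemma~\ref{lem:eventual}, with parameters $(\eps,c)$. Property (a) follows from \eqref{eq:weak}.

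For (b), fix $r$ and write $\omega_n=w_r(\eps,n,\rho^n)$. By Lemma~\ref{lem:eventual}, $n\omega_n\to0$. We claim that, for some integer $q\ge1$,
\begin{equation}\label{eq:gap}
\omega_n^q\,n^{q+1}\le1\quad\text{for all large }n .
\end{equation}
Take a quantifier-free formula for the graph of $w_r$. At $(\eps,n,\rho^n)$ each of its polynomials takes the form $\sum_ia_i(n)\omega^i$. Each $a_i(n)$ is either identically zero or asymptotic to a non-zero multiple of some $n^eR^n$. Discard the polynomials in which every $a_i$ is identically zero. Then $\omega_n$ is a root of one of the others, since otherwise the formula would hold on a neighbourhood of $\omega_n$.

If $\omega_n>0$ and $n$ is large, two non-zero terms of that polynomial must therefore agree in absolute value up to a bounded factor. So $\omega_n$ is within a bounded factor of one of finitely many sequences $n^eR^n$ with $e\in\Q$ and $R>0$. Since $n\omega_n\to0$, for large $n$ this sequence has $R<1$, or $R=1$ and $e<-1$. This proves \eqref{eq:gap}.

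By Lemma~\ref{lem:eventual} we can find such a $q$ by search, together with an index from which \eqref{eq:gap} holds. Choose a rational $\kappa<1$ with $\kappa(1+1/q)>1$. From that index on, \eqref{eq:weak} gives
\[
\vol X_n(\eps)\le2^k(1-\kappa)^{-k}\,n^{-\kappa(1+1/q)}
\]
for $n\ge d$ with $n\equiv r\pmod p$. Summing over $n$ and $r$ proves (b).
\end{proof}

\begin{lemma}\label{lem:hits}
If $\eps\in\E$, then for almost every $z\in\TT^k$ there are infinitely many $n$ with $z^n\in X_n(\eps)$.
\end{lemma}
\begin{proof}
Take $r$ from Lemma~\ref{lem:volume}(a), and write $X_n=X_n(\eps)$. The sets $X_n$ with $n\ge d$ and $n\equiv r\pmod p$ belong to one semialgebraic family. So there is a number $b$ such that each of them meets every circle parallel to a coordinate axis in at most $b$ arcs or points.

Let $g=\gcd(r,p)$, and let $q,q'$ range over the sufficiently large primes congruent to $r/g$ modulo $p/g$. Then $gq\equiv r\pmod p$. Put $A_q=\{z:z^q\in X_{gq}\}$. Power maps preserve $\vol$, so it suffices to show that almost every point lies in infinitely many $A_q$. Moreover $\vol A_q\ge c/(gq)$, so $\sum_q\vol A_q=\infty$ by Dirichlet's theorem.

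Let $q<q'$, and let $G\subseteq\TT^k$ be the subgroup of points $u$ with $u^{q'}=1$. Averaging the indicator function of $X_{gq}$ over the $q'$-th roots of unity in one coordinate differs from integrating over that coordinate by at most $b/q'$. All these operations commute, and none increases the supremum norm. Treating the coordinates one at a time, we find that the proportion of any coset of $G$ that lies in $X_{gq}$ is at most $\vol X_{gq}+kb/q'$. Now $A_{q'}$ is invariant under $G$, and $u\mapsto u^q$ permutes $G$. Averaging over $G$ therefore gives
\[
\vol(A_q\cap A_{q'})\le\vol A_{q'}\,\bigl(\vol A_q+kb/q'\bigr).
\]
There are fewer than $q'$ primes below $q'$. So the number of $q\le Q$ with $z\in A_q$ has mean $m_Q=\sum_{q\le Q}\vol A_q$ and variance at most $(1+2kb)m_Q$. As $m_Q\to\infty$, Chebyshev's inequality shows that this number is unbounded for almost every $z$.
\end{proof}

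\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\E=\E(S,T)$ be the set from Lemma~\ref{lem:volume}, and put $\mu_*=\inf\E$. Fix a rational $\delta>0$, and number all descriptions of triples $(S,T,\eps)$ with $\eps>0$ algebraic. If the $i$-th triple has $\eps\notin\E$, compute $N_i$ with $\sum_{n\ge N_i}\vol X_n(\eps)<2^{-i}\delta$, where $i\ge1$.

Power maps preserve $\vol$. So, outside a set of $z$ of measure at most $\delta$, we have $f_n(z^n)\ge\eps$ for every such triple and every $n\ge N_i$. Remove also the countably many null sets given by Lemma~\ref{lem:hits} for the triples with $\eps\in\E$. For every remaining $z$ and all $S,T$, the set $\E(S,T)$ is a sharp test set for $(M(z),S,T)$.

Finally, remove the null set of $z$ at which some non-zero Laurent polynomial with algebraic coefficients vanishes. For the remaining $z$, a polynomial in $\Real z$ and $\Imag z$ with algebraic coefficients either vanishes on all of $\TT^k$, which we can decide, or has a non-zero value at $z$, whose sign we can find from approximations. By quantifier elimination we can then compare the numbers $f_n(z^n)$ with one another and with algebraic numbers.

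The proof of Lemma~\ref{lem:test} uses nothing else about these numbers. It gives $\mu_2=\mu_*$, decides whether $\mu_1=0$, and identifies $\mu_1$ as $\mu_*$ or as $f_n(z^n)$ for an explicit $n$. The algorithm depends only on $M$ and $\delta$, and it is correct for all $z$ outside a set of measure at most $\delta$. Letting $\delta$ tend to zero proves both parts.
\end{proof}

It is natural to ask whether $\mu_2=\mu_*$ always holds at the algebraic point $z=\gamma$, that is, for $M$ itself. We leave this open for mixed matrices. Almost no real number is badly approximable, so by \eqref{eq:line} the instance of Theorem~\ref{thm:hard}(a) has $\mu_*=0$. A positive answer would therefore show that $\arg(\lambda)/\pi$ is not badly approximable for any non-zero algebraic $\lambda$.

\end{document}
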